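\documentclass[leqno,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newtheorem{Thm}{Theorem}[subsection]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Ass}[Thm]{Assumption}
\theoremstyle{definition}
\newtheorem{Cons}[Thm]{Construction}
\newtheorem{Rem}[Thm]{Remark}

\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\Cinf}{\mathbb{C}_\infty}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CS}{\mathcal{S}}
\newcommand{\OM}{\overline{M}{}}
\newcommand{\tR}{\tilde R}
\newcommand{\tI}{\tilde I}
\newcommand{\tQ}{\tilde Q}
\let\phi\varphi
\let\le\leqslant
\let\ge\geqslant
\let\setminus\smallsetminus

\begin{document}

\title{A Short Proof of Pink's Theorems on\\
$A$-Reciprocal Maps and Drinfeld Cusp Forms}
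\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Pink compactified the moduli space of Drinfeld $A$-modules of rank $r$ and
level $N$ by means of $A$-reciprocal maps. For $A=\Fq[t]$ and $N=(t^n)$ he
derived from this a presentation of the ideal of cusp forms and its dimension
in every weight. We give a short proof of both results. It uses neither Tate
uniformization nor the structure theory of the ring of $\Fq$-reciprocal maps.
It also needs less of the level: the compactification theorem holds as soon as
$N$ is principal and its divisors generate~$A$.
\end{abstract}

\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

Let $F$ be a global function field of characteristic $p$ containing~$\Fq$, and
let $A\subset F$ be the ring of functions that are regular outside a fixed
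place. Fix an ideal $0\ne N\subsetneqq A$ and an integer $r\ge1$. We write
$M^r$ for the moduli space over $F$ of Drinfeld $A$-modules of rank $r$ with a
level $N$-structure, and $\OM^r$ for its Satake compactification
\cite{PinkSatake}.

\medskip
{\bf The compactification:}
A level structure is a map $\lambda$ on the module $V:=(N^{-1}/A)^r$. The
reciprocals $1/\lambda(v)$ satisfy certain linear and quadratic equations, and
Pink \cite{Pink} calls any solution of these an \emph{$A$-reciprocal map}. The
equations define a graded $F$-algebra $R$ and a projective moduli scheme
$Q=\Proj R$. The first main result of \cite{Pink} says that $M^r$ is open and
dense in~$Q$, that the boundary is stratified by copies of $M^s$ for $s<r$, and
that the normalization of $Q$ is~$\OM^r$. We prove this in Theorems
\ref{Open}, \ref{Strata}, \ref{Dense} and~\ref{Satake}. We assume only that $N$
is principal and that its divisors generate the $\Fq$-algebra~$A$. This follows
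from the four conditions of \cite[Ass.~2.2.2]{Pink}, and it is a step towards
the hope expressed in \cite[Rem.~2.2.3]{Pink}.

\medskip
{\bf A special case:}
The second main result of \cite{Pink} concerns $A=\Fq[t]$ and $N=(t^n)$. Here
$R$ is a Cohen--Macaulay domain, with an explicit basis over a polynomial
subring $P=F[f_1,\ldots,f_r]$. Its ideal of the boundary also has an explicit
basis over~$P$, and this ideal consists of \emph{all} cusp forms. Consequently
the cusp forms of weight $d\ge1$ form a free module of rank $\binom{d-1}{r-1}$
over the group ring of a Sylow $p$-subgroup $U<\GL_r(A/N)$, and
$$\dim\CS_d(\Gamma)\ =\ [\Gamma_1(t):\Gamma]\cdot\tbinom{d-1}{r-1}
\qquad\text{for}\quad\Gamma(t^n)<\Gamma<\Gamma_1(t).$$
These statements are Theorems \ref{Ring}, \ref{Cusp}, \ref{Dim}
and~\ref{DimAn}.

\medskip
{\bf The simplifications:}
The proof differs from the original one in four places.
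\begin{itemize}
\item[(1)] In \cite{Pink} the ring $R$ is approached through the ring of
$\Fq$-reciprocal maps on~$V$, which in the special case has dimension~$rn$. One
starts from the basis theorem of \cite{PinkSchieder}, deduces a second basis
theorem for a partial boundary, lifts by successive approximation, and obtains
linear independence from a computation of invariants and a comparison with
level~$(t)$. We show directly, by Nakayama's lemma at $t=\infty$, that $|U|$
elements generate $R$ over~$P$. The degree of a single field extension then
yields the basis, the integrality and the invariants together.
\item[(2)] We do not compute the ideal of the boundary by restricting to
strata. One trace identity and the lying-over theorem determine the cusp forms
first, and the result for the smaller ideal follows from that.
\item[(3)] The density of $M^r$ comes from Krull's principal ideal theorem and
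the symmetry under $\GL_r(A/N)$. No degenerating family has to be constructed.
\item[(4)] For $N=(c)$, we find the Drinfeld module of a reciprocal map inside
the centralizer of the one polynomial~$\phi_c$. This makes special generators
of $A$ unnecessary.
\end{itemize}
Moreover, the only derived identity for reciprocal maps that we need is a
logarithmic derivative. No result of \cite{Pink} or \cite{PinkSchieder} is
assumed. Besides standard algebra we use three inputs, all of which are also
used in \cite{Pink}: the classical facts in Subsection~\ref{Reminders}, the
uniqueness of the Satake compactification, and, for Theorem~\ref{DimAn} only,
the comparison of algebraic and analytic forms from \cite{BBP2}. We do not
revisit the side results of \cite{Pink}, such as those on functoriality and on
change of level.

\medskip
{\bf Relation with other work:}
The definitions and theorems are Pink's, and so are the group~$U$, the
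elements $f_k$ and the two bases. I also take from \cite{Pink} the idea of
reducing modulo~$t^{-1}$, the use of $U$-invariants as in Lemma~\ref{pGroup},
and the injectivity of the derivative on a centralizer
\cite[Lem.~2.4.3]{Pink}. The treatment of supports and strata and the
verification of the Satake axioms follow the same lines as \cite{Pink}; they
have a precursor in H\"aberli's thesis \cite{Haeberli}. The rewriting of
quadratic monomials and the degree count in Subsection~\ref{RingSec} are
adapted from Pink and Schieder \cite[Lem.~2.3, Prop.~2.6]{PinkSchieder}, where
they form the step of an induction on the rank in the case $n=1$. A related
compactification by Eisenstein series is studied by Gekeler \cite{Gekeler}.

\medskip
{\bf Structure of the paper:}
Section~\ref{SecFq} consists of two elementary lemmas. Section~\ref{SecA}
treats the compactification for general~$A$, and Section~\ref{SecSpecial}
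the special case.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{$\Fq$-reciprocal maps}
\label{SecFq}

\subsection{The support}

Let $V$ be a finite $\Fq$-vector space and $B\ne0$ a commutative
$\Fq$-algebra. We write $V^\circ:=V\setminus\{0\}$.

\begin{Def}\label{FqDef}
A map $\rho\colon V^\circ\to B$ is \emph{$\Fq$-reciprocal} if
$\alpha\rho(\alpha v)=\rho(v)$ for all $\alpha\in\Fq^\times$ and
$v\in V^\circ$, and
\begin{equation}\tag{R1}\label{R1}
\rho(v)\rho(w)=\rho(v+w)\bigl(\rho(v)+\rho(w)\bigr)
\qquad\text{whenever } v,\ w,\ v+w\in V^\circ.
\end{equation}
It has \emph{constant support} if each of its values is zero or a unit. Its
\emph{support} is then $W:=\{0\}\cup\{v\in V^\circ\mid\rho(v)\ne0\}$, and we
define $\lambda_\rho\colon W\to B$ by $\lambda_\rho(0):=0$ and
$\lambda_\rho(w):=\rho(w)^{-1}$ for $w\ne0$.
\end{Def}

Over a field, of course, every $\rho$ has constant support.

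\begin{Lem}\label{Support}
If $\rho$ is $\Fq$-reciprocal with constant support~$W$, then $W$ is a subspace
and $\lambda_\rho$ is $\Fq$-linear.
\end{Lem}

\begin{proof}
The first condition takes care of scalar multiples, and hence of sums
$v+w=0$. If $v,w\in W^\circ$ and $v+w\ne0$, then \eqref{R1} shows that
$\rho(v+w)$ is a unit. Dividing \eqref{R1} by $\rho(v)\rho(w)\rho(v+w)$ gives
$\lambda_\rho(v+w)=\lambda_\rho(v)+\lambda_\rho(w)$.
\end{proof}

\subsection{Sums of reciprocals}

Let $B[\tau]$ be the ring of $\Fq$-linear polynomials over $B$ under
composition, with $\tau=X^q$. Taking the coefficient of $X$ is a homomorphism
$\partial\colon B[\tau]\to B$. Consider a finite $\Fq$-vector space $W$ and a
linear map $\lambda\colon W\to B$ with $\lambda(W^\circ)\subset B^\times$. For
a subspace $H\subset W$ put
$$e_H(X)\ :=\ X\prod_{h\in H^\circ}\bigl(1-X/\lambda(h)\bigr).$$

\begin{Lem}\label{Exp}
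\begin{itemize}
\item[(a)] We have $e_H\in B[\tau]$.
\item[(b)] If $\eta\in B[\tau]$ has degree $\le|H|$ in $X$ and vanishes on
$\lambda(H)$, then $\eta=\partial\eta\cdot e_H$.
\item[(c)] For $w\in W\setminus H$ we have
$e_H(\lambda(w))\cdot\sum_{v\in w+H}\lambda(v)^{-1}=1$.
\end{itemize}
\end{Lem}

\begin{proof}
Up to a unit, $e_H$ equals $\prod_{h\in H}(X-\lambda(h))$. This product is
$\Fq$-linear over a field \cite[Cor.~1.2.2]{Goss}, hence for the inclusion of
$H$ in its symmetric algebra, hence in general by specialization. This
proves~(a). In (b) the product divides~$\eta$, because the differences of its
roots are units. For (c), evaluate $e_H'=1$ at $\lambda(w)$ by the product
rule.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{$A$-reciprocal maps}
\label{SecA}

\subsection{Drinfeld modules and the level}
\label{Reminders}

From now on $V:=(N^{-1}/A)^r$, and $B\ne0$ is a commutative $F$-algebra. For
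$0\ne a\in A$ put $\deg a:=\dim_{\Fq}A/(a)$. A \emph{Drinfeld module of rank
$s$ over $B$} is an $\Fq$-algebra homomorphism $\phi\colon A\to B[\tau]$ with
$\partial\phi_a=a$, such that for $a\ne0$ the polynomial $\phi_a$ has degree
$s\deg a$ in $\tau$ and an invertible leading coefficient. For a free
$A/N$-module $W$ of rank~$s$, a \emph{level structure} $\lambda\colon W\to B$ is
an additive map with $\lambda(aw)=\phi_a(\lambda(w))$ and
$\lambda(W^\circ)\subset B^\times$. We use two classical facts.
\begin{itemize}
\item[(D1)] If $B$ is a field, any $\Fq$-algebra homomorphism
$\phi\colon A\to B[\tau]$ with $\partial\phi_a=a$ and $\phi(A)\not\subset B$ is
a Drinfeld module of some rank $s\ge1$. Its $N$-torsion over an algebraic
closure is free of rank $s$ over $A/N$. See \cite[\S2]{Drinfeld}.
\item[(D2)] The fine moduli space $M^r$ exists and is an irreducible smooth
affine $F$-variety of dimension $r-1$. See \cite[\S5]{Drinfeld} and
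\cite[\S1]{PinkSatake}.
\end{itemize}
Fix $v_0\in V^\circ$. As the section $\lambda(v_0)$ trivializes the underlying
line bundle, $M^r(B)$ is the set of pairs $(\phi,\lambda\colon V\to B)$ as above
with $\lambda(v_0)=1$.

\begin{Ass}\label{Level}
We have $N=(c)$, and the divisors of $c$ in $A$ generate $A$ as an
$\Fq$-algebra.
\end{Ass}

This is in force for the rest of the paper. Such levels are cofinal: multiply
any non-zero element of a given ideal by finitely many non-zero generators
of~$A$.

\subsection{The moduli scheme}

\begin{Def}[{\cite[Def.~2.3.1]{Pink}}]
A map $\rho\colon V^\circ\to B$ is \emph{$A$-reciprocal} if it satisfies
\eqref{R1} and
\begin{equation}\tag{R2}\label{R2}
a\,\rho(u)\ =\sum_{v\in V,\ av=u}\rho(v)
\qquad\text{for all } a\mid c \text{ and } 0\ne u\in aV.
\end{equation}
\end{Def}

Taking $a\in\Fq^\times$ shows that such a map is $\Fq$-reciprocal.

\begin{Cons}
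Let $R$ be the graded $F$-algebra with generators $x_v$ of degree $1$ for
$v\in V^\circ$, subject to the relations that make $v\mapsto x_v$ an
$A$-reciprocal map. Put
$$\delta:=\prod_{v\in V^\circ}x_v,\qquad Q=Q^r:=\Proj R,\qquad
\Omega:=\{\delta\ne0\}\subset Q.$$
The group $\GL_r(A/N)$ acts on these by $g(x_v)=x_{gv}$. The equations
\eqref{R1} and \eqref{R2} are homogeneous, so they make sense for sections of an
invertible sheaf~$\mathcal L$. By the universal property of projective space,
$Q$ is the fine moduli scheme of pairs $(\mathcal L,\rho)$ where $\rho$ is
$A$-reciprocal and the sections $\rho(v)$ have no common zero. The open
subscheme $\Omega$ classifies the pairs where no $\rho(v)$ has a zero.
\end{Cons}

\subsection{The associated Drinfeld module}

For a subspace $W\subset V$ we write $W[a]:=\{w\in W\mid aw=0\}$.

\begin{Prop}\label{Dictionary}
\begin{itemize}
\item[(a)] For any Drinfeld module $\phi$ of rank $r$ over $B$ with a level
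structure $\lambda\colon V\to B$, the map $1/\lambda$ on $V^\circ$ is
$A$-reciprocal.
\item[(b)] Let $\rho\colon V^\circ\to B$ be $A$-reciprocal with constant support
$W\ne0$. Then $W$ is a free $A/N$-submodule of~$V$, and $\lambda_\rho$ is a level
structure for a unique Drinfeld module $\phi$ over~$B$. It satisfies
$\phi_a=a\,e_{W[a]}$ for all $a\mid c$.
\end{itemize}
\end{Prop}

\begin{proof}
For any Drinfeld module with a level structure on~$W$, Lemma~\ref{Exp}~(b) gives
$\phi_a=a\,e_{W[a]}$ for all $a\mid c$. By Assumption~\ref{Level} this implies
the uniqueness in~(b). In (a) it gives
$\lambda(av)=a\,e_{V[a]}(\lambda(v))$, which is \eqref{R2} by
Lemma~\ref{Exp}~(c). Equation \eqref{R1} is the additivity of~$\lambda$.

For the existence in (b) let $\lambda:=\lambda_\rho$, which is linear by
Lemma~\ref{Support}, and \emph{define} $\phi_a:=a\,e_{W[a]}$ for $a\mid c$.

\smallskip
\emph{Step 1: $W$ is a submodule.}
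Let $a\mid c$ and $w\in W$. If $aw\ne0$, then \eqref{R2} and
Lemma~\ref{Exp}~(c) show that
$a\rho(aw)=\sum_{v\in w+W[a]}\rho(v)=e_{W[a]}(\lambda(w))^{-1}$. Hence
\begin{equation}\tag{$*$}\label{Equiv}
aw\in W\qquad\text{and}\qquad\lambda(aw)=\phi_a(\lambda(w)).
\end{equation}
This is also true if $aw=0$. By Assumption~\ref{Level} it follows that $W$ is
stable under~$A$.

\smallskip
\emph{Step 2: Each $\phi_a$ commutes with $\phi_c$.}
Write $c=ab$. A non-zero $u\in W[a]$ lies in $V[a]=bV$, and
$\sum_{bv=u}\rho(v)=b\rho(u)\ne0$ shows that $u\in bW$. Therefore
$|W[a]|\cdot|W[b]|\le|bW|\cdot|W[b]|=|W|$. So $\phi_a\phi_b$ has degree
$\le|W|$ in~$X$, and it vanishes on $\lambda(W)$ by \eqref{Equiv}.
Lemma~\ref{Exp}~(b) yields $\phi_a\phi_b=\phi_c$. By symmetry
$\phi_b\phi_a=\phi_c$, and thus
$\phi_a\phi_c=\phi_a\phi_b\phi_a=\phi_c\phi_a$.

\smallskip
\emph{Step 3: Extension to $A$.}
Let $Z\subset B[\tau]$ be the centralizer of~$\phi_c$. If an element of $Z$ has
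lowest term $y\tau^i$ with $y\ne0$, then $y\,(c^{q^i}-c)=0$. This forces $i=0$,
since otherwise $c^{q^i}-c\in F^\times$. Hence $\partial$ is injective on~$Z$.
The $\Fq$-algebra $\partial(Z)$ contains all divisors of $c$ by Step~2, so it
contains~$A$. Inverting $\partial$ gives a homomorphism $\phi\colon A\to Z$
which extends the given~$\phi_a$. The elements $a$ that satisfy \eqref{Equiv}
for all $w$ form a subalgebra, so \eqref{Equiv} holds for all $a\in A$.

\smallskip
\emph{Step 4: The rank.}
Over any residue field of~$B$, the zeros of $\phi_c=c\,e_W$ form the module
$\lambda(W)\cong W\ne0$. By (D1) the module $W$ is free of some rank~$s$, and
$\phi$ has rank $s$ over every residue field. Thus for $a\ne0$ the coefficient
of $\tau^{s\deg a}$ in $\phi_a$ is a unit and all higher ones are nilpotent. Let
$y\tau^m$ be the highest non-zero term of~$\phi_a$, and let
$\varepsilon\in B^\times$ be the leading coefficient of~$\phi_c$. From
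$\phi_a\phi_c=\phi_c\phi_a$ we get $y\,\varepsilon^{q^m}=\varepsilon\,y^{|W|}$.
So $0\ne y\in y^2B$, and $y$ cannot be nilpotent. Therefore $m=s\deg a$.
\end{proof}

\begin{Thm}\label{Open}
The map $(\phi,\lambda)\mapsto1/\lambda$ defines an isomorphism
$M^r\cong\Omega$. The ring $R[\delta^{-1}]$ is a regular domain of
dimension~$r$.
\end{Thm}

\begin{proof}
The set $\Omega(B)$ consists of the $A$-reciprocal maps
$\rho\colon V^\circ\to B^\times$ with $\rho(v_0)=1$. So the first claim is
Proposition~\ref{Dictionary} with $W=V$. The second follows from (D2), because
$R[\delta^{-1}]$ is the ring of Laurent polynomials in $x_{v_0}$ over
$\CO(\Omega)$.
\end{proof}

\subsection{Stratification}

Since $A/N$ is a product of local Artin rings, any basis of a free submodule
$W\subset V$ extends to a basis of~$V$. For such $W\ne0$ let $Q_W\subset Q$ be
the closed subscheme given by $x_v=0$ for all $v\notin W$. Let
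$\Omega_W\subset Q_W$ be the open subscheme where $x_w\ne0$ for all
$w\in W^\circ$.

\begin{Thm}\label{Strata}
The scheme $Q$ is the disjoint union of the locally closed
subschemes~$\Omega_W$. If $W$ has rank~$s$, the choice of a basis of $W$ yields
isomorphisms $Q_W\cong Q^s$ and $\Omega_W\cong M^s$.
\end{Thm}

\begin{proof}
The first claim is Proposition~\ref{Dictionary}~(b) over the residue fields
of~$Q$. For the second, put $x_v=0$ for $v\notin W$ in the defining relations
of~$R$. If $v,w,v+w$ do not all lie in~$W$, at most one of them does, and
\eqref{R1} becomes $0=0$. So does \eqref{R2} if $u\notin W$. Since
$W\cap aV=aW$, the remaining relations are exactly \eqref{R1} and \eqref{R2} for
$W$ in place of~$V$. Hence $Q_W\cong Q^s$, and Theorem~\ref{Open} applies.
\end{proof}

\begin{Thm}\label{Dense}
The subscheme $\Omega$ is dense in~$Q$. Hence each $\Omega_W$ is dense
in~$Q_W$.
\end{Thm}

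\begin{proof}
We use induction on~$r$. For $r=1$ we have $Q=\Omega$ by Theorem~\ref{Strata}.
For $r\ge2$ the boundary $Q\setminus\Omega$ is the union of the $Q_W$ with $W$ of
rank $r-1$. By induction these are irreducible of dimension $r-2$. The closure
$\overline\Omega$ is a projective variety of dimension $r-1\ge1$, so it meets
the hypersurface $\delta=0$ in a non-empty set of dimension $r-2$. It therefore
contains one of these~$Q_W$. But $\GL_r(A/N)$ preserves $\overline\Omega$ and
permutes them transitively, so $\overline\Omega$ contains them all.
\end{proof}

\subsection{Satake compactification}

We recall the characterization in \cite[Def.~4.1, Thm.~4.2]{PinkSatake}. Up to
unique isomorphism, $\OM^r$ is the only normal integral proper $F$-variety that
contains $M^r$ as a dense open subvariety and over which the universal Drinfeld
module extends to an action $\phi$ of $A$ on a line bundle $E$ such that:
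\begin{itemize}
\item[(S1)] We have $\partial\phi_a=a$ and $\deg_\tau\phi_a\le r\deg a$ for
$a\ne0$, and every fiber is a Drinfeld module of rank~$\ge1$.
\item[(S2)] For any field $L\supset F$, each isomorphism class of Drinfeld
modules over $L$ occurs at only finitely many $L$-valued points.
\end{itemize}
The extension $(E,\phi)$ is unique as well.

\begin{Cons}
Let $\tR$ be the integral closure of the image of $R$ in $R[\delta^{-1}]$. By
Theorem~\ref{Open} and the finiteness of normalization, this is a normal graded
domain of dimension $r$ that is finite over~$R$. We put $\tQ:=\Proj\tR$ and let
$\CO(1)$ also denote the pullback of $\CO(1)$ under the natural morphism
$\pi\colon\tQ\to Q$.
\end{Cons}

\begin{Thm}\label{Satake}
The morphism $\pi$ is finite and surjective, and it is an isomorphism
over~$\Omega$. We have $\tQ=\OM^r$, and the sheaf of sections of $E$ is
$\CO(-1)$.
\end{Thm}

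\begin{proof}
By construction $\pi$ is finite and $\tR[\delta^{-1}]=R[\delta^{-1}]$.
Surjectivity follows from Theorem~\ref{Dense}.

Let $\phi$ be the Drinfeld module over $R[\delta^{-1}]$ attached to
$v\mapsto x_v$. For $a\mid c$ we have
$$\phi_a\ =\ aX\prod_{v\in V[a]^\circ}(1-x_vX),$$
so the coefficient of $\tau^i$ lies in $\tR_{q^i-1}$ for every~$i$. This property
is preserved by sums and composition, hence it holds for all $a\in A$. Thus
$\phi$ defines an action of $A$ on the line bundle over $\tQ$ with sheaf of
sections $\CO(-1)$. It extends the universal family and has the derivatives and
degrees required in~(S1).

Consider a field-valued point $z$ of $\tQ$ with $\pi(z)\in\Omega_W\cong M^s$. By
the displayed formula and Proposition~\ref{Dictionary}~(b), the fiber of $\phi$ at
$z$ agrees with the Drinfeld module classified by $\pi(z)$ on all divisors
of~$c$, hence on~$A$. This completes~(S1). It also gives~(S2), because there are
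finitely many strata, a Drinfeld module over a field has finitely many level
structures, and $\pi$ is finite.
\end{proof}

\subsection{Modular forms and cusp forms}

A \emph{modular form} of weight $d$ and level $N$ is a section of $\CO(d)$
over~$\OM^r$. It is a \emph{cusp form} if it vanishes at every point of the
boundary $\{\delta=0\}$. The ideals of the reduced boundary in the two
coordinate rings are
$$I:=\sqrt{\delta R}\ \subset\ R\qquad\text{and}\qquad
\tI:=\sqrt{\delta\tR}\ \subset\ \tR.$$

\begin{Prop}\label{Forms}
For $d\ge1$ the space of modular forms of weight $d$ is~$\tR_d$, and the
subspace of cusp forms is~$\tI_d$.
\end{Prop}

\begin{proof}
The sections of $\CO(d)$ are the elements of degree $d$ in
$\bigcap_v\tR[x_v^{-1}]$. The $x_v$ have only finitely many common zeros in
$\Spec\tR$. So for $r\ge2$ the intersection equals $\tR$ by normality. For $r=1$
we have $R[\delta^{-1}]=F'[x_{v_0}^{\pm1}]$ with a finite field extension
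$F'/F$. Then $\tR=F'[x_{v_0}]$, and the first claim again follows. The second
claim is the projective Nullstellensatz.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{The special case $A=\Fq[t]$ and $N=(t^n)$}
\label{SecSpecial}

\subsection{Setup}

Now let $A=\Fq[t]$ and $c=t^n$ with $n\ge1$. Assumption~\ref{Level} holds because
$t\mid c$. Let $b_1,\ldots,b_r$ be the standard basis of $V$ over $A/N$, and put
$$V_k:=tV+\Fq b_1+\ldots+\Fq b_k\quad(0\le k\le r),\qquad
C_k:=b_k+V_{k-1}\quad(1\le k\le r).$$
Let $U<\GL_r(A/N)$ be the group of matrices that are upper unitriangular
modulo~$t$. This is a Sylow $p$-subgroup. It preserves each $C_k$ and acts simply
transitively on $C_1\times\ldots\times C_r$. In $R$ we define
$$f_k:=\sum_{v\in C_k}x_v,\qquad P:=F[f_1,\ldots,f_r],\qquad
\Delta_k:=\{1\}\cup\bigl\{x_v\bigm|v\in C_k\setminus\{b_k\}\bigr\}.$$
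Then $U$ fixes $P$ elementwise, and the set of products
$\Delta:=\Delta_1\cdots\Delta_r$ has at most $\prod_k|C_k|=|U|$ elements.

\subsection{Description of the ring}
\label{RingSec}

\begin{Lem}\label{Span}
The set $\Delta$ generates $R$ as a $P$-module.
\end{Lem}

\begin{proof}
Let $\mathfrak o\subset F$ be the valuation ring at infinity, with uniformizer
$t^{-1}$ and residue field~$\Fq$. Let $\Lambda\subset R$ be the graded
$\mathfrak o$-subalgebra generated by the~$x_v$. We first show that $\Delta$
spans the $\Fq$-algebra
$$\bar\Lambda\ :=\ \Lambda/(t^{-1},f_1,\ldots,f_r).$$
Let $L_k\subset\bar\Lambda$ be the $\Fq$-span of the $x_v$ with $v\in C_k$. For
$0\ne u\in tV$, relation \eqref{R2} says that $x_u=t^{-1}\sum_{tv=u}x_v$, so
$x_u=0$ in~$\bar\Lambda$. Since $V_j\setminus V_{j-1}=\Fq^\times C_j$, it follows
that
$$x_u\in L_1+\ldots+L_k\qquad\text{for all } u\in V_k^\circ.$$
In particular the $L_k$ generate~$\bar\Lambda$. For distinct $v,w\in C_k$ we have
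$v-w\in V_{k-1}^\circ$, and \eqref{R1} for the pair $(v,-w)$ reads
$x_vx_w=x_{v-w}(x_w-x_v)$. Also $x_v^2=-\sum_{w\in C_k\setminus\{v\}}x_vx_w$
in~$\bar\Lambda$, because $f_k=0$ there. Together this shows that
$$L_kL_k\ \subset\ (L_1+\ldots+L_{k-1})\,L_k.$$
Thus a product $L_{k_1}\cdots L_{k_d}$ with a repeated index lies in a sum of such
products with smaller $k_1+\ldots+k_d$. By induction
$\bar\Lambda=(\Fq+L_1)\cdots(\Fq+L_r)$. Using $f_k=0$ once more, $\Fq+L_k$ is
spanned by~$\Delta_k$. So $\Delta$ spans~$\bar\Lambda$.

Let $\Lambda'\subset\Lambda$ be the graded
$\mathfrak o[f_1,\ldots,f_r]$-submodule generated by~$\Delta$. We have shown that
$\Lambda_d=\Lambda'_d+t^{-1}\Lambda_d+\sum_kf_k\Lambda_{d-1}$ for all $d\ge0$. As
$\Lambda_d$ is a finitely generated $\mathfrak o$-module, induction on $d$ and
Nakayama's lemma give $\Lambda_d=\Lambda'_d$. Since $\Lambda$ spans $R$ over~$F$,
the lemma follows.
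\end{proof}

\begin{Thm}\label{Ring}
\begin{itemize}
\item[(a)] The ring $P$ is a polynomial ring in $f_1,\ldots,f_r$, and $R$ is a free
$P$-module of rank $|U|$ with basis~$\Delta$.
\item[(b)] The ring $R$ embeds into $R[\delta^{-1}]$ and is a Cohen--Macaulay
domain.
\item[(c)] We have $R^U=\tR^U=P$.
\end{itemize}
\end{Thm}

\begin{proof}
Let $K$ be the field of fractions of $R[\delta^{-1}]$, and let $K_0\subset K$ be
the subfield generated by the image of~$P$. By Lemma~\ref{Span}, the $K_0$-algebra
generated by the image of $R$ is spanned by~$\Delta$. A finite dimensional
domain is a field, so this algebra is~$K$. Since $K/F$ has transcendence
degree~$r$, the images of $f_1,\ldots,f_r$ in $K$ are algebraically independent.

The group $U$ fixes~$K_0$. It acts faithfully on~$K$, because the level structure
$v\mapsto x_v^{-1}$ is injective. Therefore
$$|U|\ =\ [K:K^U]\ \le\ [K:K_0]\ \le\ |\Delta|\ \le\ |U|.$$
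So $K^U=K_0$, and $\Delta$ maps to a basis of $K$ over~$K_0$. Hence the composite
$P^{\oplus\Delta}\to R\to K$ is injective, while its first map is surjective by
Lemma~\ref{Span}. This proves (a) and shows that $R$ embeds into~$K$. A finite
free algebra over a polynomial ring is Cohen--Macaulay, whence~(b). Finally,
$\tR^U$ lies in $K_0$ and is integral over the normal ring~$P$, whence~(c).
\end{proof}

\begin{Rem}
In \cite{Pink} the ring $R$ is constructed from the algebra generated by the
rational functions $1/v$, and is then shown to have the universal property that
we took as its definition. This rests on the presentation of that algebra in
\cite{PinkSchieder}. Up to extending scalars from $\Fq$ to $\Fq(t)$, that
presentation is the case $n=1$ of Theorem~\ref{Ring}~(b).
\end{Rem}

\subsection{The ideal of the boundary}

Let $G$ be a finite $p$-group and $L$ a field of characteristic~$p$. Then every
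non-zero $L[G]$-module has a non-zero invariant vector, and the ring $L[G]$ is
local and self-injective. In particular free modules are injective, and their
direct summands are free.

\begin{Lem}\label{pGroup}
Let $\Phi\colon X\to Y$ be a homomorphism of $L[G]$-modules with $X$ free. If
$\Phi$ induces a bijection $X^G\to Y^G$, it is bijective.
\end{Lem}

\begin{proof}
The kernel has no non-zero invariants and so vanishes. The image is then an
injective module and has a complement in~$Y$. This complement vanishes for the
same reason.
\end{proof}

\begin{Thm}\label{Cusp}
We have $I=\tI$, and this is a free $P$-module with basis
$$\bigl\{x_{v_1}\cdots x_{v_r}\bigm|
(v_1,\ldots,v_r)\in C_1\times\ldots\times C_r\bigr\}.$$
Moreover, $\tI\otimes_FL$ is a radical ideal of $\tR\otimes_FL$ for every field
$L\supset F$.
\end{Thm}

\begin{proof}
Put $h:=x_{b_1}\cdots x_{b_r}$. The proposed basis consists of the $g(h)$ for
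$g\in U$, and
$$\sum_{g\in U}g(h)\ =\ f_1\cdots f_r.$$
If a prime $\mathfrak p\subset R$ does not contain~$h$, the support of
$v\mapsto x_v$ over its residue field contains $b_1,\ldots,b_r$. By
Proposition~\ref{Dictionary}~(b) this support is a submodule, so it is $V$ and
$\delta\notin\mathfrak p$. Thus $h\in I$, and hence $g(h)\in I$ for all $g\in U$.

We indicate extension of scalars to $L$ by a subscript and put
$J:=\sqrt{\delta\tR_L}$. We claim that
$$J^U\ =\ f_1\cdots f_r\,P_L.$$
The inclusion ``$\supset$'' follows from the above. Conversely, we have
$J^U=J\cap P_L$ by Theorem~\ref{Ring}~(c). Fix $k$ and choose a prime $\mathfrak q$
of the integral extension $\tR_L$ that lies over $f_kP_L$. By
Lemma~\ref{Exp}~(c) the element $f_k$ is a unit in $R[\delta^{-1}]$, so it divides a
power of~$\delta$. Thus $\delta\in\mathfrak q$, hence $J\subset\mathfrak q$, and
hence $J^U\subset f_kP_L$. As this holds for all~$k$, the claim follows.

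Now consider the homomorphism of $L[U]$-modules
$$\Phi\colon P_L[U]\longrightarrow J,\qquad
\sum_ga_g\,g\longmapsto\sum_ga_g\,g(h).$$
Its source is free, with invariants $P_L\cdot\sum_gg$. By the claim $\Phi$ is
bijective on invariants, so it is bijective by Lemma~\ref{pGroup}. For $L=F$ we
obtain $\tI=\bigoplus_gP\,g(h)\subset I\subset\tI$. For general $L$ it then follows
that $J=\tI_L$.
\end{proof}

By Proposition~\ref{Forms}, the cusp forms of all positive weights thus form the
ideal generated by the above products in the ring with generators $x_v$ and
relations \eqref{R1} and~\eqref{R2}. This is the desired presentation.

\subsection{Dimension formulas}

\begin{Thm}\label{Dim}
For $d\ge1$ the space $\tI_d$ of cusp forms of weight $d$ and level $(t^n)$ is
$F[U]$-free of rank $\binom{d-1}{r-1}$. Its invariants under any subgroup $U'<U$
have dimension $[U:U']\cdot\binom{d-1}{r-1}$.
\end{Thm}

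\begin{proof}
Theorem~\ref{Cusp} gives $\tI_d\cong P_{d-r}\otimes_FF[U]$, and
$\dim_FP_{d-r}=\binom{d-1}{r-1}$.
\end{proof}

It remains to pass to analytic forms. Let $\Gamma(t^n)$ and $\Gamma_1(t)$ be the
inverse images of $\{1\}$ and $U$ in $\SL_r(A)$. Let $\Cinf$ be the completed
algebraic closure of $\Fq((t^{-1}))$, and let $\CS_d(\Gamma)$ be the space of
analytic cusp forms of weight $d$ on the Drinfeld period domain $\mathfrak H^r$
in the sense of \cite[Def.~6.1]{BBP1}. For $r\ge2$ we use the following
comparison results from \cite[\S\S8--10]{BBP2}, in particular Proposition~8.7 and
Theorem~10.9 there.
\begin{itemize}
\item[(C1)] The space $M^r(\Cinf)$ has $|(A/N)^\times/\Fq^\times|=q^{n-1}$ connected
components, which $\GL_r(A/N)$ permutes transitively. One of them is
$\Gamma(t^n)\backslash\mathfrak H^r$, and $\SL_r(A)$ acts on it by change of level
structure.
\item[(C2)] Restriction to the components identifies
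$H^0(\OM^r,\CO(d))\otimes_F\Cinf$ with the direct sum of their spaces of analytic
modular forms of weight~$d$.
\item[(C3)] The charts on which the $u$-expansions are defined map to
$\OM^r(\Cinf)$, compatibly with the universal families. The boundary
corresponds to $u=0$, and the images cover the complement of a closed subvariety
of codimension~$\ge2$.
\end{itemize}

\begin{Thm}\label{DimAn}
For any $d\ge1$ and any group $\Gamma(t^n)<\Gamma<\Gamma_1(t)$ we have
$$\dim_{\Cinf}\CS_d(\Gamma)\ =\ [\Gamma_1(t):\Gamma]\cdot\tbinom{d-1}{r-1}.$$
\end{Thm}

\begin{proof}
For $r=1$ the period domain is a point without boundary, and both sides are~$1$.
So let $r\ge2$. The boundary $\{\delta=0\}$ has pure codimension one. By (C3), a
modular form therefore vanishes on it if and only if all its $u$-expansions have
constant term zero. By the last assertion of Theorem~\ref{Cusp}, the forms
vanishing on the boundary are the elements of $\tI_d\otimes_F\Cinf$. Thus (C1)
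and (C2) decompose $\tI_d\otimes_F\Cinf$ into $q^{n-1}$ summands of equal
dimension, one of which is $\CS_d(\Gamma(t^n))$.

The group $G:=\Gamma_1(t)/\Gamma(t^n)\cong U\cap\SL_r(A/N)$ has order
$|U|/q^{n-1}$. It preserves that summand and the sum of the others. Every
$p$-subgroup of $\GL_r(A/N)$ is conjugate to a subgroup of~$U$, so
$\tI_d\otimes_F\Cinf$ is free over $\Cinf[G]$ by Theorem~\ref{Dim}. Hence so is
its direct summand $\CS_d(\Gamma(t^n))$. This summand has dimension
$q^{1-n}\,|U|\binom{d-1}{r-1}=|G|\binom{d-1}{r-1}$, so its rank is
$\binom{d-1}{r-1}$. Taking invariants under $\Gamma/\Gamma(t^n)$ gives the
formula.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\end{document}
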